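\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathcal Z}}
\def\I{{\mathcal I}}
\def\OO{{\mathcal O}}
\def\P{{\mathbf P}}
\def\T{{\mathbf T}}
\def\affine{{\mathbf A}}
\def\maxideal{\I^{m,n}_{m,k}}
\def\maxvariety{\Z^{m,n}_{m,k}}
\def\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Eagon--Northcott Over Truncated Polynomial Rings]
{An Eagon--Northcott Complex Over Truncated Polynomial Rings}
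\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the syzygies of the ideal obtained by setting to zero the
maximal minors of a generic $m\times n$ matrix over $F[t]/(t^k)$. For all
$m$, $n$ and $k$, and in every characteristic, its minimal free resolution
has the graded Betti numbers of the $k$-th tensor power of the
Eagon--Northcott complex. We compute the characters of all the syzygy
spaces in terms of Hall--Littlewood and $q$-Whittaker polynomials, and
obtain those of the arc space in the limit. The product formula fails for
minors of every size strictly between $1$ and $m$. As an application, the
jet schemes of any variety that is locally cut out by maximal minors in the
expected codimension are Cohen--Macaulay, with multiplicative Betti numbers,
as soon as they have the expected dimension. Musta\c{t}\u{a}'s criterion for
the irreducibility of jet schemes extends from local complete intersections
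to these varieties, and to all threefolds.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $F$, of any characteristic, and integers
$1\le r\le m\le n$. The $m\times n$ matrices of rank less than $r$ form the
determinantal variety $\Z^{m,n}_r$. When $r=m$, its coordinate ring is
resolved by the complex of Eagon and Northcott \cite{EN}, and much of the
theory of maximal minors, generic or not, rests on that complex. Now take
$k\ge1$, let $X(t)$ be the $m\times n$ matrix with entries
$\sum_{l=0}^{k-1}x^{(l)}_{i,j}t^l$, and let $S=F[x^{(l)}_{i,j}]$. The
coefficients of $1,t,\dots,t^{k-1}$ in the $r\times r$ minors of $X(t)$
generate an ideal $\I^{m,n}_{r,k}$ of $S$. The scheme $\Z^{m,n}_{r,k}$ that
it defines is the $(k-1)$-st jet scheme of $\Z^{m,n}_r$. Our purpose is to
find the analog of the Eagon--Northcott complex for these schemes.

Their study was begun by Ko\v{s}ir and Sethuraman \cite{KS}, after
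$\Z^{2,3}_{2,k}$ had turned up in work on commuting matrices \cite{NS}. They
proved that $\maxvariety$ is irreducible of codimension $k(n-m+1)$, and that
for square matrices it is a reduced complete intersection of degree $m^k$.
For $1<r<m$ and $k>1$ they found several components, and the components were
later determined in all cases by Docampo \cite{Do}. For $r=k=2$, Jonov
\cite{Jo} proved that the principal component is Cohen--Macaulay, and
Ghorpade, Jonov and Sethuraman \cite{GJS} found that its Hilbert series is
the square of the classical one. Xu and Zuo \cite{XZ}, answering a
conjecture of Chen and Zuo, have recently shown in characteristic zero that
the Hilbert series of the reduced principal component is always the $k$-th
power of the classical one. As far as we know, for $k>1$ the resolution of
$\maxideal$ has been available only in the cases $m=1$ and $m=n$, where it
is a Koszul complex. The closest result of this kind that we know is the
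resolution of the jet schemes of a double point by Bai, Gorsky and Kivinen
\cite{BGK}.

There is a geometric reason for $k$-th powers to appear. Replace $t^k$ by
$(t-z_1)\cdots(t-z_k)$. If the $z_i$ are distinct, a matrix modulo this
polynomial is a $k$-tuple of ordinary matrices, and our equations define the
product $(\Z^{m,n}_r)^k$. The jet scheme is what these equations become when
the $k$ points collide. (This deformation underlies the fusion products of
Feigin and Loktev \cite{FL}, and is also used in \cite{XZ}.) Such a family
need not be flat, and even in a flat family new syzygies can appear on the
special fiber.

We show that for maximal minors no new syzygy appears (Theorem
\ref{main}). Thus the graded Betti numbers
$\beta_{i,d}=\dim\Tor_i^S(S/\maxideal,F)_d$ are given by
\begin{equation}\label{betti}
\sum_{i,d}\beta_{i,d}\,u^dv^i=
\left(1+\sum_{d=m}^n\binom nd\binom{d-1}{m-1}u^dv^{d-m+1}\right)^{\!k}.
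\end{equation}
Primality, normality, the Cohen--Macaulay property, the Hilbert series, the
regularity and the type all follow. The jet scheme also carries a grading
that the product does not, in which $x^{(l)}_{i,j}$ has weight $l$. We
compute the syzygies with respect to this grading too (Theorem
\ref{character}), and so obtain the syzygies of the arc space.

Like the classical complex, ours can be specialized. Suppose a variety of
dimension $d$ is locally defined by maximal minors in the expected
codimension; examples are the local complete intersections and the
Cohen--Macaulay varieties of codimension two. We show that if its $(k-1)$-st
jet scheme has dimension $kd$, then that scheme is Cohen--Macaulay, and its
Betti numbers at the constant jets are again given by a $k$-th power
(Theorem \ref{general}). Musta\c{t}\u{a} \cite{Mu} proved that a complex
local complete intersection has all its jet schemes irreducible exactly when
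its singularities are canonical. With ``canonical'' taken in the
Mather--Jacobian sense, we obtain the same criterion for our larger class
and for all varieties of dimension at most three, and the jet schemes are
then reduced and Cohen--Macaulay.

Two things are left open. Our differentials come from a direct image
construction, and we do not give matrices for them. Also, we do not resolve
$\I^{m,n}_{r,k}$ for $1<r<m$; we only show that the product formula is
always false there when $k>1$ (Proposition \ref{submax}).

We will write $U=F^m$ and $W=F^n$, and view a point of $M=\Spec S$ as a
linear map from $W$ to $U[t]=U\otimes F[t]$ whose values have degree less
than $k$. For a vector bundle $E$, we write $\P(E)$ for the bundle of rank
one quotients of $E$.

The resolution is produced by the geometric technique of Kempf, Lascoux and
Weyman \cite[Chapter 5]{We}, applied to a nested Quot scheme of points on
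the line. Tautological bundles on such schemes, and on ordinary Quot
schemes, have been studied in \cite{MOS,MN,GLS}. The main work here is to
show that certain cohomology groups do not jump when the points collide
(Theorem \ref{projective}). This rests on a rank two computation in the
spirit of Demazure \cite{De} and Broer \cite{Br}, which lifts the Pieri rule
for Hall--Littlewood polynomials to the level of sheaves.

\section{The Exchange Process}\label{exchangesection}

In this section we construct a smooth family with general fiber
$(\P^{m-1})^k$, and a process that reduces the cohomology of the bundles we
need to that of a few line bundles.

A \emph{chain} over an $F$-scheme $T$ is a sequence of $\OO_T[t]$-submodules
$$U\otimes\OO_T[t]=L_0\supset L_1\supset\dots\supset L_k$$
such that each $N_i=L_{i-1}/L_i$ is a line bundle on $T$. The element $t$
acts on $N_i$ through a function $z_i$. Each $L_i$ is a vector bundle of
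rank $m$ on $T\times\affine^1$, and in suitable local bases the inclusion
$L_i\subset L_{i-1}$ has the matrix $\mathrm{diag}(1,\dots,1,t-z_i)$. Hence
\begin{equation}\label{det}
\ext^mL_i=(t-z_1)\cdots(t-z_i)\,\ext^mL_0 .
\end{equation}
To choose $L_i$ is to choose $z_i$ and a rank one quotient of
$L_{i-1}/(t-z_i)L_{i-1}$. Chains are therefore represented by the top
$Y=Y_k$ of a tower, in which $Y_0$ is a point and
$$Y_i=\P\bigl(L_{i-1}/(t-z_i)L_{i-1}\bigr)\longrightarrow
Y_{i-1}\times\Spec F[z_i]$$
is a $\P^{m-1}$-bundle with $\OO(1)=N_i$. So $Y$ is a smooth variety of
dimension $km$, and it is smooth and projective over $A=F[z_1,\dots,z_k]$.

Write $Q=L_0/L_k$. This is a bundle of rank $k$ on $Y$, filtered with
quotients $N_1,\dots,N_k$. For $a\in\mathbb Z^k$, write
$N^a=\bigotimes N_i^{\otimes a_i}$ and $|a|=\sum a_i$. Let
$Y^\circ\subset Y$ be the open set where the $z_i$ are distinct.

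\begin{Lemma}\label{basic}
\textup{(1)} The relative canonical bundle of $Y$ over $A$ is isomorphic to
$N^{(-m,\dots,-m)}$.

\textup{(2)} If $-m<a_k<0$, then $N^a$ has no cohomology. If $a_k=0$, then
$H^j(Y_k,N^a)=H^j(Y_{k-1},N^{(a_1,\dots,a_{k-1})})\otimes_FF[z_k]$.

\textup{(3)} The filtration of $Q$ splits on $Y^\circ$. The fiber of $Y$ over
a point with distinct coordinates is $\P(U)^k$, and $N_i$ restricts to the
bundle $\OO(1)$ of the $i$-th factor.
\end{Lemma}
\begin{proof}
The $i$-th step of the tower has relative canonical bundle
$\det(L_{i-1}/(t-z_i)L_{i-1})\otimes N_i^{-m}$, and the first factor is
trivial by (\ref{det}). This gives (1). For (2), push forward along the last
step. For (3), note that on $Y^\circ$ the bundle $Q$ is the direct sum of the
eigenbundles of $t$, and that these are $k$ arbitrary rank one quotients of
$U$.
\end{proof}

Call a bundle \emph{admissible} if it is a tensor product, possibly empty,
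of exterior powers of $Q^*$. After a choice of bases, $\ext^d(W\otimes Q^*)$
and $\ext^d(U\otimes Q^*)$ are direct sums of admissible bundles. Let
$B\subset A$ be the ring of symmetric polynomials. The next lemma is the
basic step of our process.

\begin{Lemma}\label{exchange}
Suppose that $|a_i-a_{i+1}|=1$, and let $a'$ be obtained from $a$ by
exchanging these two entries. If $G$ is admissible, then for all $j$ there is
an isomorphism of $B$-modules
$$H^j(Y,N^a\otimes G)\cong H^j(Y,N^{a'}\otimes G).$$
\end{Lemma}
\begin{proof}
Let $Y'$ be the scheme of chains with the term $L_i$ omitted, where
$E=L_{i-1}/L_{i+1}$ is required to be locally free of rank two. It is built
like $Y$, except that steps $i$ and $i+1$ are replaced by the relative Quot
scheme of length two quotients of $L_{i-1}$. That step is smooth of relative
dimension $2m$, since at a closed point $\Ext^1_{F[t]}(L_{i+1},E)=0$ and
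$\dim\Hom_{F[t]}(L_{i+1},E)=2m$. Hence $Y'$ is smooth of pure dimension $km$.
Let $\pi\colon Y\to Y'$ be the map that forgets $L_i$.

On $p\colon\P(E)\to Y'$, let $K\cong\det E\otimes\OO(-1)$ be the kernel of
$p^*E\to\OO(1)$. Then $Y$ is the subscheme of $\P(E)$ on which $K$ is stable
under $t$, that is, the zero scheme of the composite
$$K\longrightarrow p^*E\stackrel{t}{\longrightarrow}p^*E
\longrightarrow\OO(1).$$
Since $\P(E)$ is smooth of pure dimension $km+1$ and $\dim Y=km$, this
section is a nonzerodivisor. We get an exact sequence
\begin{equation}\label{divisor}
0\longrightarrow K(-1)\longrightarrow\OO_{\P(E)}\longrightarrow\OO_Y
\longrightarrow0 .
\end{equation}
On $Y$ we have $N_i=\OO(1)$ and $N_{i+1}=K$. Note that $Rp_*K=0$. Tensoring
(\ref{divisor}) with $\OO(1)$, we find $R\pi_*N_i\cong E$. Tensoring it with
$K$, we find
$$R\pi_*N_{i+1}\cong R^1p_*\bigl((\det E)^{2}\otimes\OO(-3)\bigr)
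\cong\det E\otimes E^*\cong E .$$

The bundles $Q$, $N_i\otimes N_{i+1}$, and $N_l$ for $l\ne i,i+1$ all come
from $Y'$. So the two bundles in the statement are, in some order,
$N_i\otimes\pi^*G'$ and $N_{i+1}\otimes\pi^*G'$ for one bundle $G'$ on $Y'$.
Both have cohomology $H^j(Y',E\otimes G')$. The isomorphism is $B$-linear
because $B$ is generated by the coefficients of the characteristic
polynomial of $t$ on $Q$, and these are functions on $Y'$.
\end{proof}

\begin{Lemma}\label{sorting}
Let $a\in\mathbb Z^k$ be weakly decreasing (respectively, weakly
increasing), and let $G$ be admissible. Then $N^a\otimes\ext^dQ^*\otimes G$
has a filtration by subbundles, split on $Y^\circ$, whose quotients are the
bundles $N^{a-\epsilon}\otimes G$ with $\epsilon\in\{0,1\}^k$ and
$|\epsilon|=d$. If $b$ is the weakly decreasing (respectively, weakly
increasing) rearrangement of $a-\epsilon$, then
$$H^j(Y,N^{a-\epsilon}\otimes G)\cong H^j(Y,N^b\otimes G)$$
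as $B$-modules.
\end{Lemma}
\begin{proof}
The filtration is induced by that of $Q$, and it splits on $Y^\circ$ by Lemma
\ref{basic}(3). Divide the positions $1,\dots,k$ into the maximal blocks on
which $a$ is constant. On a block where $a$ has the value $c$, the entries
of $a-\epsilon$ are $c$ or $c-1$, so the block can be sorted by the exchanges
of Lemma \ref{exchange}. The values of $a$ on different blocks differ by at
least one. Hence the whole sequence is monotone once each block is sorted.
\end{proof}

We apply the process twice, first to decreasing sequences and then to
increasing ones. The first application is a vanishing theorem of a kind
familiar for Bott--Samelson varieties (see \cite[Chapter 8]{Ku}). The process
gives a short proof in all characteristics.

\begin{Proposition}\label{vanishing}
If $a_1\ge\dots\ge a_k>-m$, then $H^j(Y,N^a)=0$ for $j>0$, and $H^0(Y,N^a)$
is a projective $A$-module.
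\end{Proposition}
\begin{proof}
As $Y$ is flat and projective over $A$, the second assertion follows from
the first. For the first, we use induction on $k$, the case $k=0$ being
trivial, and for fixed $k$ we use induction on $|a|$, which is bounded below.
Lemma \ref{basic}(2) settles the case $a_k\le0$. So assume $a_k\ge1$.

Since $U$ generates $Q$ as an $\OO_Y[t]$-module, the map
$U\otimes\OO_Y\to Q$ is a nowhere vanishing section of $U^*\otimes Q$. Its
Koszul complex is exact, so we have a finite resolution
$$\cdots\to N^a\otimes\ext^2(U\otimes Q^*)\to N^a\otimes U\otimes Q^*
\to N^a\to0 .$$
It suffices to show that $N^a\otimes\ext^d(U\otimes Q^*)$ has no higher
cohomology for $d\ge1$. This bundle is a direct sum of bundles
$N^a\otimes\ext^{d_1}Q^*\otimes\dots\otimes\ext^{d_m}Q^*$ with $\sum d_i=d$.
By $m$ applications of Lemma \ref{sorting}, we are reduced to line bundles
$N^b$ with $b$ weakly decreasing, $|b|=|a|-d$, and $b_k\ge a_k-m>-m$. These
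have no higher cohomology by induction.
\end{proof}

We now reach the main result of this section.

\begin{Theorem}\label{projective}
Let $\mu_1\ge\dots\ge\mu_k\ge0$, and let $G$ be admissible. Then
$H^j(Y,N^{-\mu}\otimes G)$ is a finitely generated projective $A$-module for
every $j$.
\end{Theorem}
\begin{proof}
We use induction on the number of factors of $G$. Suppose first that
$G=\OO_Y$, and let $s$ be the number of nonzero entries of $\mu$. By Lemma
\ref{basic}(2) we may assume that $s=k$. Then $\nu=\mu-(m,\dots,m)$ satisfies
the hypothesis of Proposition \ref{vanishing}. By relative duality and Lemma
\ref{basic}(1), the only cohomology of $N^{-\mu}$ is
\begin{equation}\label{duality}
H^{s(m-1)}(Y,N^{-\mu})\cong\Hom_A\bigl(H^0(Y,N^\nu),A\bigr),
\end{equation}
and this module is projective.

Now let $G=\ext^dQ^*\otimes G'$, and apply Lemma \ref{sorting} to the weakly
increasing sequence $-\mu$. By induction, each cohomology module $H$ of each
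quotient of the filtration is isomorphic, over $B$, to a projective
$A$-module. Since $A$ is free over $B$, the module $H$ is projective over $B$.
It is then projective over $A$ as well. Indeed, let $\mathfrak m$ be a
maximal ideal of $A$ in the support of $H$. A regular system of parameters of
$B$ at $\mathfrak m\cap B$ is a regular sequence of length $k$ on
$H_{\mathfrak m}$, so $H_{\mathfrak m}$ is free by the Auslander--Buchsbaum
formula.

It remains to put the quotients together. Let $0\to G_1\to G_2\to G_3\to0$ be
a step of the filtration, and assume that $G_1$ and $G_3$ have projective
cohomology. The sequence splits on $Y^\circ$, so the connecting map
$H^j(G_3)\to H^{j+1}(G_1)$ becomes zero when we invert
$\prod_{i<l}(z_i-z_l)$. Its target is torsion free, so it is zero. Thus
$H^j(G_2)$ is an extension of projective modules, and is projective.
\end{proof}

\section{The Case of Maximal Minors}

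We now restrict to the fiber $C=C_k$ of $Y$ over $z_1=\dots=z_k=0$, which is
a smooth projective variety of dimension $k(m-1)$, and use it to resolve
$\maxideal$.

The generators of the Eagon--Northcott complex form the bigraded space
$$\T=F\oplus\bigoplus_{d=m}^n
\ext^dW\otimes\bigl(\Sym^{d-m}U\otimes\ext^mU\bigr)^*,$$
where $F$ has bidegree zero, and the summand indexed by $d$ has homological
degree $d-m+1$ and internal degree $d$.

\begin{Lemma}\label{kunneth}
The representation $H^{d-i}(C,\ext^d(W\otimes Q^*))$ of
$\GL(U)\times\GL(W)$ has the same character as the part of $\T^{\otimes k}$
of homological degree $i$ and internal degree $d$.
\end{Lemma}
\begin{proof}
By Theorem \ref{projective} with $\mu=0$, all the $A$-modules
$H^j(Y,\ext^d(W\otimes Q^*))$ are projective, so their formation commutes
with base change. Their weight spaces for a maximal torus of
$\GL(U)\times\GL(W)$ are direct summands, and therefore have constant rank.
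We may thus compute the character on a fiber with distinct $z_i$. That fiber
is $\P(U)^k$, and on it $\ext(W\otimes Q^*)$ is the external tensor product
of $k$ copies of $\bigoplus_d\ext^dW\otimes\OO(-d)$. The total cohomology of
the latter bundle on $\P(U)$ is $\T$, where $H^j$ of the $d$-th summand has
homological degree $d-j$. Now apply the K\"unneth formula.
\end{proof}

\begin{Theorem}\label{main}
For all $1\le m\le n$ and $k\ge1$, there are isomorphisms
\begin{equation}\label{tor}
\Tor_i^S(S/\maxideal,F)_d\cong H^{d-i}\bigl(C,\ext^d(W\otimes Q^*)\bigr).
\end{equation}
The bigraded representations $\Tor^S(S/\maxideal,F)$ and $\T^{\otimes k}$ of
$\GL(U)\times\GL(W)$ have the same character, and so are isomorphic in
characteristic zero. In particular, formula \textup{(\ref{betti})} holds in
every characteristic.
\end{Theorem}
\begin{proof}
On $C\times M$, the matrix $X(t)$ gives a map $W\to L_0\to Q$, that is, a
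section of $W^*\otimes Q$. Let $\widetilde Z$ be its zero scheme. It consists
of the pairs formed by a chain and a matrix whose columns lie in $L_k$. On
$C$ we have $t^kQ=0$, so the vectors of degree less than $k$ map onto $Q$.
Hence the trivial bundle $C\times M$ maps onto $W^*\otimes Q$, with kernel
$\widetilde Z$. So $\widetilde Z$ is a vector bundle over $C$, and its
structure sheaf is resolved by the Koszul complex with terms
$\ext^d(W\otimes Q^*)\otimes S(-d)$.

Let $\mathbf F_\bullet$ be the minimal graded free complex over $S$ that
represents $R\Gamma(\widetilde Z,\OO)$ (see \cite[Theorem 5.1.2]{We}). The
Koszul differentials vanish at the origin of $M$, so base change gives
$$(\mathbf F_i\otimes_SF)_d=H^{d-i}\bigl(C,\ext^d(W\otimes Q^*)\bigr),$$
compatibly with the group actions. By Lemma \ref{kunneth},
$$\mathbf F_i=0\ \text{ for }i<0,\qquad \mathbf F_0=S,\qquad
\mathbf F_1=S(-m)^{k\binom nm}.$$
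Since $H_i(\mathbf F_\bullet)=H^{-i}(\widetilde Z,\OO)$ vanishes for $i>0$,
the complex $\mathbf F_\bullet$ is the minimal free resolution of
$H^0(\widetilde Z,\OO)$. This module is generated by its part of degree zero,
which consists of the constants. It is therefore $S/\mathfrak a$, where
$\mathfrak a$ is the ideal of functions that vanish on $\widetilde Z$, and
$\mathfrak a$ is generated by $k\binom nm$ forms of degree $m$.

It remains to identify $\mathfrak a$. On $\widetilde Z$ the columns of $X(t)$
lie in $L_k$, so by (\ref{det}) every maximal minor is divisible by $t^k$.
Hence $\maxideal\subset\mathfrak a$. The $k\binom nm$ given generators of
$\maxideal$ are nonzero forms of degree $m$, and no two of them share a
monomial. They are thus linearly independent, so they span the part of
$\mathfrak a$ of degree $m$. This shows that $\mathfrak a=\maxideal$, which
proves (\ref{tor}). The other assertions follow from Lemma \ref{kunneth}.
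\end{proof}

\begin{Corollary}\label{invariants}
The ring $S/\maxideal$ is a normal Cohen--Macaulay domain of codimension
$k(n-m+1)$, regularity $k(m-1)$, type $\binom{n-1}{m-1}^k$, and degree
$\binom n{m-1}^k$. Its Hilbert series is the $k$-th power of that of
$\Z^{m,n}_m$.
\end{Corollary}
\begin{proof}
It is the ring of functions on the smooth variety $\widetilde Z$, so it is a
normal domain. Setting $v=-1$ in (\ref{betti}) gives the Hilbert series, and
with it the codimension and the degree. By (\ref{betti}) the projective
dimension is also $k(n-m+1)$, and the regularity and the last Betti number
are as stated.
\end{proof}

As noted in the introduction, the irreducibility, the codimension and the
case $m=n$ are due to \cite{KS}, and the Hilbert series of the reduced scheme
in characteristic zero is due to \cite{XZ}.

\begin{Example}
For the variety $\Z^{2,3}_{2,k}$ that comes from commuting matrices, the
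polynomial (\ref{betti}) is $(1+3u^2v+2u^3v^2)^k$. When $k=2$, the resolution
is
$$0\to S(-6)^4\to S(-5)^{12}\to S(-3)^4\oplus S(-4)^9\to S(-2)^6\to S .$$
\end{Example}

\subsection{Characters and the Arc Space}
We now take into account the rescalings of $t$. Together with the diagonal
matrices in $\GL(U)\times\GL(W)$, they form a torus that acts on all of our
constructions. We name its characters so that $U^*$ has weights
$x_1,\dots,x_m$, the space $W$ has weights $y_1,\dots,y_n$, and $t$ and the
$z_i$ have weight $q^{-1}$. The variable $x^{(l)}_{i,j}$ then has weight
$x_iy_jq^l$.

We follow \cite{Mac} for symmetric functions. Thus $P_\lambda(y;q,0)$ is the
$q$-Whittaker specialization of the Macdonald polynomial, and
$Q'_\nu(x;q)=\sum_\lambda K_{\lambda\nu}(q)s_\lambda(x)$ is the modified
Hall--Littlewood polynomial. We write $\mu'$ for the conjugate of a partition
$\mu$, and $\kappa_a(\mu)$ for the number of its parts equal to $a$. Finally,
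$(q)_e=(1-q)\cdots(1-q^e)$.

\begin{Lemma}\label{linechar}
Let $\mu$ be a partition with $s\le k$ nonzero parts. If one of these parts
is less than $m$, then $N^{-\mu}$ has no cohomology on $C$. Otherwise its
only cohomology is in degree $s(m-1)$, and has character
$$q^{\binom s2}(x_1\cdots x_m)^s\,Q'_{\mu-(m^s)}(x;q).$$
\end{Lemma}
\begin{proof}
By Lemma \ref{basic}(2) and base change, we may assume that $s=k$, and the
first assertion follows. Otherwise $\nu=\mu-(m^s)$ is a partition, and we use
the duality (\ref{duality}), keeping track of weights. By (\ref{det}), the
line bundle $\det(L_{i-1}/tL_{i-1})$ is trivial of weight
$q^{1-i}(x_1\cdots x_m)^{-1}$. So the character we want is
$q^{\binom s2}(x_1\cdots x_m)^s$ times that of $H^0(C,N^\nu)^*$.

By Proposition \ref{vanishing}, $H^0(C,N^\nu)$ may be computed as an Euler
characteristic. For $b\ge0$, the direct image of $N_i^b$ on $C_{i-1}$ is
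$\Sym^b(L_{i-1}/tL_{i-1})$. The snake lemma for multiplication by $t$ gives,
in the equivariant Grothendieck group,
$$[L_{i-1}/tL_{i-1}]=[U]-(1-q^{-1})\sum_{l<i}[N_l].$$
Pushing down the tower and dualizing, we find that $\ch H^0(C,N^\nu)^*$ is
the coefficient of $w_1^{\nu_1}\cdots w_s^{\nu_s}$ in
$$\prod_{i=1}^s\prod_{j=1}^m\frac1{1-x_jw_i}\ \cdot\
\prod_{l<i}\frac{1-w_i/w_l}{1-qw_i/w_l},$$
expanded in powers of the $x_jw_i$ and of the $w_i/w_l$ with $l<i$. This is
the raising operator formula for $Q'_\nu(x;q)$
\cite[III.5, Example 7]{Mac}.
\end{proof}

\begin{Theorem}\label{character}
The polynomial $\sum_i v^i\ch\Tor_i^S(S/\maxideal,F)$ is equal to
\begin{multline*}
\sum_{s=0}^k\ q^{\binom s2}\frac{(q)_k}{(q)_{k-s}}\,(x_1\cdots x_m)^s\\
\times\sum_{n\ge\mu_1\ge\dots\ge\mu_s\ge m}v^{|\mu|-s(m-1)}\,
\frac{Q'_{\mu-(m^s)}(x;q)\,P_{\mu'}(y;q,0)}
{\prod_{a\ge1}(q)_{\kappa_a(\mu)}} .
\end{multline*}
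\end{Theorem}
\begin{proof}
For $b\in\mathbb Z^k$ and $G$ admissible, put
$$h^j(b;G)=(1-q^{-1})^k\ch H^j(Y,N^{-b}\otimes G).$$
When $b$ is a partition, the cohomology modules are graded and projective,
hence free, so this is the character of $H^j(C,N^{-b}\otimes G)$.

The first map in (\ref{divisor}) involves one multiplication by $t$. Hence
the isomorphisms in Lemma \ref{exchange} read, equivariantly,
$R\pi_*N_i\cong E$ and $R\pi_*N_{i+1}\cong q^{-1}E$. So if $b_{i+1}=b_i+1$,
and $\tilde b$ is obtained by exchanging these entries, then
$h^j(b;G)=q\,h^j(\tilde b;G)$. The connecting maps in the proof of Theorem
\ref{projective} vanish, so for a partition $\mu$ we get
\begin{equation}\label{recursion}
h^j(\mu;\ext^dQ^*\otimes G)=\sum_{\epsilon\in\{0,1\}^k,\ |\epsilon|=d}
q^{\inv(\mu+\epsilon)}\,h^j\bigl((\mu+\epsilon)^+;G\bigr).
\end{equation}
Here $b^+$ is the decreasing rearrangement of $b$, and $\inv(b)$ is the
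number of pairs $i<l$ with $b_i<b_l$.

Compare this with the symmetric polynomials
$$R_b=\sum_{\sigma\in\mathfrak S_k}\sigma\Bigl(w_1^{b_1}\cdots w_k^{b_k}
\prod_{i<l}\frac{w_i-qw_l}{w_i-w_l}\Bigr).$$
They too satisfy $R_b=qR_{\tilde b}$, because
$(w_{i+1}-qw_i)(w_i-qw_{i+1})/(w_i-w_{i+1})$ changes sign when $w_i$ and
$w_{i+1}$ are exchanged. Also $e_dR_\mu=\sum_\epsilon R_{\mu+\epsilon}$, where
$e_d$ is the elementary symmetric polynomial. So multiplication by $e_d$ acts
on the basis $R_\mu$ with the same coefficients as in (\ref{recursion}).
Applying this once for each basis vector of $W$, we obtain
$$\ch H^j\bigl(C,\ext(W\otimes Q^*)\bigr)=\sum_\mu c_\mu\,h^j(\mu;\OO_Y),
\quad\text{where}\quad
R_0\prod_{i,l}(1+w_iy_l)=\sum_\mu c_\mu R_\mu .$$

If $\mu$ has $s$ nonzero parts, then by \cite[III.1--2]{Mac}
$$R_\mu=(1-q)^{-k}\,(q)_{k-s}\prod_{a\ge1}(q)_{\kappa_a(\mu)}\cdot
P_\mu(w;0,q),$$
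where $P_\mu(w;0,q)$ is the Hall--Littlewood polynomial. The dual Cauchy
identity \cite[VI, (5.4)]{Mac} says that
$\prod(1+w_iy_l)=\sum_\mu P_\mu(w;0,q)P_{\mu'}(y;q,0)$. Therefore
$$c_\mu=\frac{(q)_k}{(q)_{k-s}\prod_{a\ge1}(q)_{\kappa_a(\mu)}}\,
P_{\mu'}(y;q,0).$$
This has degree $|\mu|$ in $y$, and it vanishes if $\mu_1>n$. The theorem now
follows from Lemma \ref{linechar} and (\ref{tor}).
\end{proof}

The arc space of $\Z^{m,n}_m$ is defined in the same way as $\maxvariety$,
with power series as entries and with all coefficients of the minors set to
zero.

\begin{Corollary}\label{arcs}
The characters of the Tor groups of the arc space of $\Z^{m,n}_m$, over the
polynomial ring in all the $x^{(l)}_{i,j}$, are given by the formula of
Theorem \ref{character}, with the factor $(q)_k/(q)_{k-s}$ deleted and the
sum taken over all $s\ge0$.
\end{Corollary}
\begin{proof}
Compute Tor by the Koszul complex on the variables. Its part of degree $e$ in
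$q$ involves only variables and equations of degree at most $e$ in $q$, so it
agrees with the corresponding part for $\maxvariety$ whenever $k>e$. Now let
$k$ tend to infinity.
\end{proof}

\section{The Case of Submaximal Minors}

For $r=1$ the resolution is a Koszul complex, and the product formula is
trivially true. We show here that it holds for no other size $r<m$. The
obstruction comes from equations of the kind found in \cite[\S4]{KS}.

\begin{Proposition}\label{submax}
Let $1<r<m$ and $k\ge2$. Then the Hilbert series of $S/\I^{m,n}_{r,k}$ is not
the $k$-th power of that of $\Z^{m,n}_r$. Hence its graded Betti numbers are
not those of the $k$-th tensor power of the classical resolution.
\end{Proposition}
\begin{proof}
Choose distinct $c_1,\dots,c_k\in F$, and put
$f=\prod(t-\varepsilon c_i)$, where $\varepsilon$ is a new variable of degree
zero. Let $R$ be the quotient of $S[\varepsilon]$ by the coefficients of the
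remainders modulo $f$ of the $r\times r$ minors of $X(t)$. The fiber of $R$ at
$\varepsilon=0$ is $S/\I^{m,n}_{r,k}$, and every other closed fiber is the
coordinate ring of $(\Z^{m,n}_r)^k$. If the Hilbert series agreed, each graded
piece of $R$ would be a free $F[\varepsilon]$-module.

Suppose that this is so, and let $\Delta(t)$ be a minor of $X(t)$ of size
$r+1$. Both $\Delta$ and $d\Delta/dt$ are combinations of $r\times r$ minors,
so over $R$ they vanish at each $\varepsilon c_i$. Thus $f^2$ divides $\Delta$
over $R[\varepsilon^{-1}]$. As $R$ is torsion free over $F[\varepsilon]$, the
remainder of $\Delta$ modulo $f^2$ is already zero over $R$. Setting
$\varepsilon=0$, we find that $t^{2k}$ divides $\Delta$ at every point of
$\Z^{m,n}_{r,k}$.

But consider the matrix whose only nonzero entries are the $r+1$ diagonal
entries $1,\dots,1,t,t^{k-1},t^{k-1}$. It lies on $\Z^{m,n}_{r,k}$, and it has
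a minor of size $r+1$ equal to $t^{2k-1}$. This is a contradiction.
\end{proof}

\section{Maximal Minors: The General Situation}

In this section we pass from the generic matrix to arbitrary ones. Varieties
are reduced and irreducible. Call a variety $V$ \emph{determinantal} if it
can be embedded, locally, in a smooth variety $V'$ with some codimension
$c\ge1$, so that its ideal is generated by the maximal minors of an
$m\times(m+c-1)$ matrix of functions on $V'$. The case $m=1$ is that of local
complete intersections. By the Hilbert--Burch theorem
\cite[Theorem 20.15]{Ei}, every Cohen--Macaulay subvariety of codimension two
in a smooth variety is determinantal.

Write $J_{k-1}(V)$ for the scheme of $F[t]/(t^k)$-valued points of $V$, and
$\Sigma_k$ for the set of those that lie over the singular locus of $V$. If
$\dim V=d$, the complement of $\Sigma_k$ is smooth and irreducible of
dimension $kd$.

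\begin{Theorem}\label{general}
Let $V$ be a determinantal variety of dimension $d$, and let $J=J_{k-1}(V)$.

\textup{(1)} Every component of $J$ has dimension at least $kd$.

\textup{(2)} $J$ is Cohen--Macaulay if and only if $\dim J=kd$. In that case,
let $x\in V$, and let $V\subset V'$ be an embedding as above near $x$. Then
the polynomial $\sum\beta_iv^i$ of Betti numbers of $J$ in $J_{k-1}(V')$ at
the constant jet $x$ is the $k$-th power of that of $V$ in $V'$ at $x$.

\textup{(3)} $J$ is irreducible if and only if $\dim\Sigma_k<kd$, and it is
then reduced and Cohen--Macaulay.
\end{Theorem}
\begin{proof}
Work near $x$, and put $n=m+c-1$. If an entry of the matrix is a unit at $x$,
row and column operations produce a smaller matrix with the same ideal of
maximal minors. So we may assume that the matrix vanishes at $x$. It induces a
morphism $\varphi\colon J_{k-1}(V')\to M$ that sends the constant jet $x$ to
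the origin, and $J=\varphi^{-1}(\maxvariety)$ as schemes. Here $J_{k-1}(V')$
is smooth of dimension $k(d+c)$, and $\maxvariety$ is irreducible of
codimension $kc$ in $M$. Intersecting the graph of $\varphi$ with
$J_{k-1}(V')\times\maxvariety$ gives (1).

Let $\mathbf F_\bullet$ be the resolution of Theorem \ref{main}. The free
complex $\varphi^*\mathbf F_\bullet$ has length $kc$, its zeroth homology is
$\OO_J$, and it is split exact away from $J$. If $\dim J=kd$, it is therefore
exact at all points of codimension less than $kc$. By the acyclicity lemma of
Peskine and Szpiro \cite[Lemma 20.11]{Ei}, it is a resolution of $\OO_J$. Its
length equals the codimension of $J$, so $J$ is Cohen--Macaulay. Its
differentials vanish at the constant jet $x$, so it is minimal there. The
same applies with $k=1$, and the assertion about Betti numbers follows from
(\ref{betti}).

Conversely, $J$ is connected, since rescaling $t$ joins every jet to a
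constant one. If it is Cohen--Macaulay, it is therefore equidimensional, and
its dimension is that of the open set $J\setminus\Sigma_k$. This proves (2).

The equivalence in (3) follows from (1). If $J$ is irreducible, then it is
Cohen--Macaulay by (2), and it is generically smooth, so it is reduced.
\end{proof}

Over $\mathbb C$, these conditions on dimensions describe known classes of
singularities. We use the following results of Ishii \cite{Is} and of de
Fernex and Docampo \cite{dFD}; see also \cite[\S\S2--3]{EI}. A variety $V$ of
dimension $d$ is log canonical in the Mather--Jacobian sense (MJ-log
canonical) if and only if $\dim\Sigma_k\le kd$ for all $k$. It is
MJ-canonical if and only if $\dim\Sigma_k<kd$ for all $k$, and it then has
rational singularities, so it is Cohen--Macaulay. For normal local complete
intersections these are the usual notions of log canonical and canonical.

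\begin{Corollary}\label{mustata}
Let $V$ be a complex variety of dimension $d$.

\textup{(1)} If $V$ is determinantal, then all its jet schemes are
Cohen--Macaulay if and only if it is MJ-log canonical.

\textup{(2)} Suppose that $V$ is determinantal, or that its embedding
dimension is everywhere at most $d+2$, or that $d\le3$. Then all its jet
schemes are irreducible if and only if it is MJ-canonical. They are then
reduced and Cohen--Macaulay, with the Betti numbers of Theorem
\ref{general}\textup{(2)}.
\end{Corollary}
\begin{proof}
Part (1), and the determinantal case of part (2), follow from Theorem
\ref{general}. For any $V$, irreducibility of all the jet schemes gives
$\dim\Sigma_k<kd$ for all $k$, so $V$ is MJ-canonical. It remains to show that
in the other two cases an MJ-canonical variety is determinantal.

Such a variety is Cohen--Macaulay. If its embedding dimension is at most
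$d+2$, it is determinantal by the Hilbert--Burch theorem. Finally, the tangent
space at a singular point lies in $\Sigma_2$, so it has dimension at most
$2d-1$. When $d\le3$, this is at most $d+2$.
\end{proof}

\begin{Remark}
The statements about irreducibility need only the lower bound of Theorem
\ref{general}(1), and for that \cite[Theorem 3.1]{KS} is enough. The
resolution is what gives control of the scheme structure.
\end{Remark}

\begin{Remark}
Some hypothesis is needed in Corollary \ref{mustata}(2). By
\cite[Theorem 5.1]{KS}, for $k\ge2$ the components of $\Z^{3,3}_{2,k}$ have
codimensions $4k+s$ for $0\le s\le\lfloor k/2\rfloor$, and those with $s\ge1$
make up $\Sigma_k$. Thus the five-dimensional variety $\Z^{3,3}_2$ is
MJ-canonical, although all its jet schemes of positive order are reducible.
\end{Remark}

\end{document}
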